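\documentclass[aps,prl,twocolumn,amsfonts,amssymb,amsmath]{revtex4}
\newcommand{\Irh}{I_{\mathrm{rh}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\tf}{\tilde f}

\begin{document}
\title{Asymptotically exact criteria for initiation of propagating fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study initiation of fronts in bistable media, including the Zeldovich-Frank-Kamenetsky (ZFK, or Nagumo) equation. Existing analytical criteria approximate the stable manifold of the critical nucleus and have no error control. We prove criteria that become exact for wide and for long stimuli. The ZFK strength-extent curve approaches its limit as $Kx_s^{-3/4}e^{-\sqrt a\,x_s/2}$, where $a$ is the growth rate at the unstable state; this settles the bistable case of a conjecture of Alfaro, Ducrot and Faye. The threshold of a long current pulse of any single-humped waveform is given by a Schr\"odinger eigenvalue problem. Sufficiently narrow and brief stimuli fail at every amplitude. For quadratic kinetics we show that the tangent-space criterion overestimates the threshold, and improve it at every duration.
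\end{abstract}
\maketitle

A medium with two stable states can be switched from one to the other by a travelling front. Flames, normal zones in superconductors and the upstrokes of nerve and cardiac impulses are all of this kind~\cite{GM,KS}. A front has to be started, however, and a stimulus that is too weak, too narrow or too brief dies out. Where the dividing line lies matters in the design of a pacemaker as much as in the prevention of a fire.

The line is known to be sharp, and to be formed by the stable manifold of an unstable ``critical nucleus''~\cite{Flores,Zlatos,DM,MZ}, but these theorems do not locate it. Idris and Biktashev~\cite{IB} replaced the manifold with its tangent space. They obtained explicit strength-extent and strength-duration curves, the latter of the classical Lapicque-Blair form. The method has since been taken to second order and to multicomponent systems~\cite{BISB,BB}, without error estimates.

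Rigorous quantitative results are few. For long current pulses the limit of the threshold, the rheobase, is known~\cite{Mornev}, but to our knowledge the law of approach to it is not. For a plateau exceeding the unstable state by a small $\epsilon$, Alfaro, Ducrot and Faye~\cite{ADF} determined the critical radius to within a factor of two for cubic kinetics, and conjectured that its ratio to $\ln(1/\epsilon)$ has a limit. For very strong stimuli, Alfaro, Du, Hamel and Roques~\cite{ADHR} asked whether there is a minimal extent. They left open the borderline case of weak cubic absorption.

Here we determine both ends of both critical curves, and give criteria for wide and long stimuli of general shape. Such stimuli are far from the critical nucleus, so we do not expand about it. We use the uniform unstable state for a wide stimulus, and the marginal steady state of the driven cable for a long one. Each approximation is enclosed between a subsolution and a supersolution, which controls its error.

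The model is a semi-infinite cable,
\begin{gather}
\N u\equiv u_t-u_{xx}-f(u)=0,\qquad x>0,\\
u(x,0)=u_sh(x),\qquad -u_x(0,t)=I_sg(t),
\end{gather}
extended evenly in $x$ when convenient. The profiles $0\le g,h\le1$ have compact support. Rectangular stimuli have $h=1$ for $x<x_s$, or $g=1$ for $0<t<t_s$, and vanish elsewhere. We assume that $f\in C^3$ vanishes at $0$, $\theta$ and $1$, is negative on $(0,\theta)$ and is positive on $(\theta,1)$. With $F(u)=\int_0^uf$, we also assume
\[
f'(0)<0,\quad a=f'(\theta)>0,\quad \sup_{u\ge1}f'<0,\quad F(1)>0 .
\]
The main example is the ZFK kinetics
\begin{equation}
f=u(u-\theta)(1-u),\quad 0<\theta<\tfrac12,\quad a=\theta(1-\theta).
\end{equation}
Decay means $u\to0$ uniformly, and initiation means $u\to1$ locally uniformly. The thresholds $u_s^*$, $x_s^*$, $I_s^*$, $t_s^*$ are the infima of the values that initiate. The letter $C$ denotes positive constants independent of the stimulus, and $\asymp$ means equality up to such factors.

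Besides the comparison principle we use two known facts.

(i) Once the stimulus is over, $\sup u<\theta$ implies decay. For every $\beta>\theta$ there is a radius $\ell(\beta)$ such that $u\ge\beta$ on a ball of that radius implies initiation, in any dimension~\cite{AW}. Hence either outcome survives small uniform changes of nonnegative data.

(ii) In one dimension, bounded nonnegative $L^2$ data that are even and nonincreasing in $|x|$ lead to decay, to initiation, or to uniform convergence to the critical nucleus $u_*$~\cite{MZ}. This is the even positive steady state vanishing at infinity, and $\max u_*>\theta$.

We begin with $I_s=0$ and $u_s=\theta+\epsilon$, and for the moment allow $x\in\mathbb R^n$. The top of a wide stimulus moves away from $\theta$, while the rest state erodes it from the edges. These two processes can be separated. Let $Z(s)$ solve $\dot Z=f(Z)$ with $Z-\theta\sim e^{as}$ as $s\to-\infty$, and define $T$ by $Z(-T)=u_s$. Then
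\[
T=a^{-1}\ln(1/\epsilon)+o(1),
\]
and the growth is described by $\zeta(t)=Z(t-T)$. The erosion is described by
\begin{equation}\label{w}
w_t=\nabla^2w+\tf(w),\qquad \tf(w)=f(\theta w)/\theta ,
\end{equation}
with $w(x,0)=h(x)$. Here $q=1-w$ obeys a monostable equation with growth rate $a$ at $q=0$. Let $T_h$ be the time at which $\sup_xw$ falls to $1/2$.

\emph{If $f$ is convex on $[0,\theta]$, as it is for ZFK, then in any dimension and uniformly over all profiles with $T_h\ge C$,}
\begin{equation}\label{shape}
u_s^*-\theta\asymp e^{-aT_h}.
\end{equation}

To prove this, put
\[
R(\zeta,w)=wf(\zeta)+\zeta\tf(w)-f(\zeta w).
\]
It vanishes at $w=0$, at $w=1$ and at $\zeta=\theta$. So for $\zeta,w\in[0,1]$,
\begin{equation}\label{R}
|R|\le C|\zeta-\theta|\,w(1-w).
\end{equation}
Let $\Phi_\tau$ be the flow of $\dot w=\tf(w)$ on $[0,1]$. Since $\Phi_\tau'=\exp\int_0^\tau\tf'(\Phi_s)\,\d s$, it is convex for $\tau>0$ and concave for $\tau<0$. For $v=\Phi_{\tau(t)}(w)$ we have
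\[
\N[\zeta v]=R(\zeta,v)+\zeta\dot\tau\tf(v)-\zeta\Phi_\tau''(w)|\nabla w|^2 .
\]
Also $\tf(v)\le-v(1-v)/C$. Hence $\tau=\pm C\int_0^t(\zeta-\theta)\,\d t$ gives a subsolution for the upper sign and a supersolution for the lower, both equal to $u_sh$ at $t=0$. Up to $t=T$, $|\tau|$ is bounded by a constant $\tau_0$, so at that time
\[
Z(0)\,\Phi_{\tau_0}(w)\le u\le Z(0)\,\Phi_{-\tau_0}(w).
\]
If $T\ge T_h+C$, then $w\le\Phi_C(1/2)$. For large $C$ this gives $\sup u<\theta$, and $u$ decays.

For the converse, fix $\eta>0$ with $\beta=Z(0)\Phi_{\tau_0}(1-\eta)>\theta$. If $u$ does not initiate, every ball of radius $\ell(\beta)$ contains a point where $q(\cdot,T)>\eta$. For $T\ge1$ the gradient of $q$ is bounded, so $q>\eta/2$ on a ball of fixed radius about that point. In the monostable equation, any nonzero nonnegative datum grows to $1$ locally uniformly~\cite{AW}. Thus $q\ge1/2$ everywhere after a fixed further time, and $T_h\le T+C$. So $T=T_h+O(1)$ at threshold, which is (\ref{shape}).

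For ZFK and a ball of radius $x_s$, the time $T_h$ can be evaluated. The reaction term for $q$ is $\theta q(1-q)(1-\theta+\theta q)$. It lies between $aq(1-q)$ and $aq(1-q/q_1)$, where $q_1=(1-\theta)/(1-2\theta)$. Hence $p\le q\le q_1p$, where $p$ solves $p_t=\nabla^2p+ap(1-p)$ with the same data.

By McKean's representation~\cite{McKean}, $p(0,t)$ is the probability that the maximal radius of a branching Brownian motion exceeds $x_s$ at time $t$. That radius, minus $2\sqrt a\,t+(n-4)(\ln t)/(2\sqrt a)$, is a tight family as $t\to\infty$~\cite{Mallein}. Since $q(0,T_h)=1/2$, we have $1/(2q_1)\le p(0,T_h)\le1/2$, and so $x_s$ is within $O(1)$ of this centring at $t=T_h$. Therefore
\begin{equation}\label{ball}
\sqrt a\,x_s^*=2\ln\frac1\epsilon+\frac{n-4}{2}\ln\ln\frac1\epsilon+O(1).
\end{equation}

For a rectangular stimulus in one dimension we can remove both the $O(1)$ uncertainty and the convexity assumption. From now on let $w(y,t)$ solve (\ref{w}) with step data, equal to $0$ for $y<0$ and to $1$ for $y>0$. Define $m(t)$ by $w(m,t)=1/2$. Let $W(y-ct)$ be the increasing front of (\ref{w}) with minimal speed $c>0$ and $W(0)=1/2$.

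\emph{There is a constant $X_*$ such that, as $\epsilon\to0$,}
\begin{equation}\label{extent}
x_s^*=m\big(a^{-1}\ln(1/\epsilon)\big)+X_*+o(1).
\end{equation}
\emph{In particular $x_s^*/\ln(1/\epsilon)\to c/a$.}

We use the classical results that $w(m(t)+y,t)\to W(y)$ uniformly, that $\dot m\to c$, and that $w$ is always at least as steep as $W$ at equal values~\cite{KPP}. As $W$ approaches both its limits exponentially, there is $\kappa>0$ with
\begin{gather}
w_y\ge\kappa w(1-w),\label{steep}\\
m(T)-m(t)\ge c(T-t)/2-C,\quad 0\le t\le T.\label{m}
\end{gather}
Integration of (\ref{steep}) gives $w\le e^{\kappa(y-m)}$ and $1-w\le e^{-\kappa(y-m)}$. For $y\ge1$ the function $1-w$ vanishes initially, so interior gradient estimates and (\ref{m}) also give $w_y\le Ce^{-\kappa(y-m)}$ there.

Consider $P=\zeta w_1w_2$, where $w_{1,2}=w(\xi(t)\mp x,t)$; the use of a moving shift follows Fife and McLeod~\cite{FM}. With primes for $\partial_y$,
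\begin{multline*}
\N P=\zeta\dot\xi\,(w_1'w_2+w_1w_2')+2\zeta w_1'w_2'\\
+w_1R(\zeta,w_2)+R(\zeta w_2,w_1).
\end{multline*}
By symmetry take $x\ge0$, and suppose $\xi\ge\max(1,m)$. Then $w_2\ge\max(w_1,1/2)$, so the coefficient of $\dot\xi$ is at least $\theta w_1'/2$. By (\ref{R}) and (\ref{steep}), the other three terms are at most $C(\zeta-\theta+1-w_2+w_2')\,w_1'$ in modulus. So $P$ is a supersolution (upper sign) or a subsolution (lower sign) if
\begin{equation}\label{xi}
\pm\dot\xi\ge C\big(\zeta-\theta+e^{-\kappa(\xi-m)}\big).
\end{equation}

Write $x_s=m(T)+X$ and $s=t-T\le0$. Take $\xi=x_s\pm Be^{\gamma s}$ with $\gamma=\min(a,\kappa c/2)$, and call the results $P_\pm$. They enclose $u$ at $t=0$. By (\ref{m}), for large $T$ the conditions on $\xi$ hold as long as
\[
X-Be^{\gamma s}+\tfrac12c|s|\ge C,\qquad B\ge C\big(1+e^{\kappa(Be^{\gamma s}-X)}\big).
\]
If $B=2C$ and $X\ge3C$, this is true for all $s\le0$. For any given $X$, it is true for all sufficiently negative $s$ if $B=C(1+e^{\kappa(1-X)})$.

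The first choice gives
\[
u(x,T)\ge Z(0)\big(1-e^{-\kappa(X-B-|x|)}\big)^2,\quad |x|\le X-B,
\]
so large $X$ initiates by (i). In the other direction, (\ref{R}) and (\ref{steep}) show that $\zeta\,w(\xi-x,t)$ is a supersolution for $\xi=x_s+C\int_0^t(\zeta-\theta)\,\d t$. Thus $\sup u(\cdot,T)=u(0,T)\le e^{\kappa(X+C)}$, and large negative $X$ gives decay. Hence $x_s^*-m(T)$ is bounded.

Suppose it has no limit, and pick $X_1<X_2$ strictly between its lower and upper limits. Then $X_1$ initiates along one sequence $T\to\infty$, and $X_2$ fails to initiate along another. Use the second choice of $B$, and fix $s$ so negative that
\[
Y_1=X_1+Be^{\gamma s}<Y_2=X_2-Be^{\gamma s}.
\]
The profiles $u(\cdot,T+s)$ are equicontinuous, and $P_+$ gives them uniform exponential tails. Along subsequences they converge uniformly to even functions $U_1$, $U_2$, nonincreasing in $|x|$. Passing to the limit in $P_\pm$ gives $U_1\le\Pi_{Y_1}$ and $U_2\ge\Pi_{Y_2}$, where
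\[
\Pi_Y(x)=Z(s)\,W(Y-cs-x)\,W(Y-cs+x).
\]
As $W$ increases, $U_1(x+x_0)\le U_2(x)$ for $x_0=Y_2-Y_1>0$. By (i), $U_1$ does not decay and $U_2$ does not initiate. By comparison and (ii), both evolve to $u_*$. Then $u_*(x+x_0)\le u_*(x)$, which is false at $x=-x_0$. This proves (\ref{extent}).

We turn to stimulation by current, $u_s=0$. Let $V$ be the translate of $u_*$ with $V(0)=\theta$ and $V'(0)<0$. Put $\psi=-V'$ and
\begin{gather}
\Irh=\psi(0)=\sqrt{-2F(\theta)},\qquad \omega=\sqrt{\frac a2}\,\frac{\Irh^2}{M},\\
M=\int_0^\infty\psi^2\,\d x=\int_0^\theta\sqrt{-2F(u)}\,\d u .
\end{gather}
For a waveform with $\sup g=1$, define the ground-state eigenvalue
\begin{equation}\label{Lambda}
\Lambda(g)=\inf_{y\in H^1(\mathbb R)}\frac{\int(\omega^{-2}\dot y^2+y^2)\,\d t}{\int g\,y^2\,\d t}.
\end{equation}
Call $g$ single-humped if it is first nondecreasing and then nonincreasing.

\emph{Uniformly over single-humped waveforms, as $\Lambda\to1$,}
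\begin{equation}\label{wave}
I_s^*/\Irh=\Lambda+o(\Lambda-1).
\end{equation}
\emph{For rectangular pulses, as $t_s\to\infty$,}
\begin{equation}\label{duration}
I_s^*/\Irh=1+\frac{\pi^2}{\omega^2t_s^2}+O(t_s^{-3}).
\end{equation}

The mechanism is slow passage through a fold. Its Riccati normal form and the associated linear equation are familiar from neuron models~\cite{EK}, and inverse-square laws are known for overshoots of a fold in ordinary differential equations~\cite{RKS}. Our task is to justify this reduction for the cable, from the rest state to the final outcome.

First, a nonnegative steady state $S$ with $-S'(0)=\Irh$ is either $V$ or satisfies $S\ge1$. Indeed,
\[
S'^2/2+F(S)=F(S(0))-F(\theta).
\]
If $S(0)\le1$ and $S(0)\ne\theta$, this constant exceeds $\max_{[0,S(0)]}F$. If $S$ crosses $1$, it exceeds $F(1)=\max_{u\ge0}F$. In either case $S$ would fall through zero.

Next let $\L=\partial_x^2+f'(V)$. Then $\L\psi=0$, $\psi'(0)=0$ and $\psi''(0)=-2b$, where $b=a\Irh/2$. On $x\ge0$, $\psi\asymp V$ decays exponentially. If $|H|\le C(1+x)^j\psi$, the function
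\[
\chi(x)=-\psi(x)\int_0^x\frac{\d x'}{\psi(x')^2}\int_{x'}^\infty\psi H\,\d x''
\]
solves $\L\chi=H$. It satisfies $\chi(0)=0$, $\chi'(0)=-\Irh^{-1}\int_0^\infty\psi H$ and $|\chi|\le C(1+x)^{j+1}\psi$. Define $\chi_0$ and $\chi_1$ in this way by
\begin{align*}
\L\chi_0&=k_0\psi,\qquad k_0=\Irh/M,\\
\L\chi_1&=k_1\psi-k_0\psi'+\big(2bk_0-f''(V)\psi\big)\chi_0 .
\end{align*}
Then $\chi_0'(0)=-1$, and we choose $k_1$ so that $\chi_1'(0)=0$. Note that $\omega=k_0\sqrt{b\Irh}$.

Let $I(t)$ be a $C^1$ current with $|I-\Irh|\le\delta$ and $|\dot I|\le d$, where $d\le\delta\le r^2$ and $r$ is small. For $|\sigma|\le r$ set
\begin{gather}
u_\pm=V(x-\sigma)+\mu\,(\chi_0+\sigma\chi_1)\pm K_1\rho,\nonumber\\
\mu=I-\psi(-\sigma),\qquad \rho=(\delta+\sigma^2)^2+d,\nonumber\\
\dot\sigma=(k_0+k_1\sigma)\mu\pm K_2\rho .\label{sigma}
\end{gather}
Then $-\partial_xu_\pm(0,t)=I$ exactly. Also $\mu=I-\Irh+b\sigma^2+O(\sigma^3)$ and $\dot\mu=\dot I+(2b\sigma+O(\sigma^2))\dot\sigma$.

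In $\N u_\pm$ the terms of order $\mu$ and $\mu\sigma$ cancel, by the equations for $\chi_0$ and $\chi_1$. The terms of order $\mu^2$, $\mu\sigma^2$ and $\dot I$ are bounded by $C_0\rho$, with $C_0$ independent of $K_1$ and $K_2$. What remains gives
\[
\pm\N u_\pm\ge\rho\,\big[K_2\psi-K_1f'(V)-C_0-o(1)\big],
\]
where $o(1)\to0$ uniformly in $x$ as $r\to0$. Since $f'(V)\to f'(0)<0$, a large $K_1$ makes the bracket positive outside a bounded interval. A large $K_2$ then makes it positive inside. So $u_+$ is a supersolution and $u_-$ a subsolution for small $r$. Moreover $(\chi_0+\sigma\chi_1)^2\le CV(x-\sigma)$, so Young's inequality gives $u_+\ge0$ if $K_1$ was taken large enough.

These functions yield two tests. For each small $r$ there is a time $t_0$ such that both hold for all sufficiently small $\delta$.

(a) Suppose the applied current is at most $I(t)$, and (\ref{sigma}) with the upper sign has a solution that stays in $[-r,r]$ throughout the stimulus. Then $u$ decays.

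(b) Suppose (\ref{sigma}) with the lower sign carries $\sigma$ from $-r$ at $t_1$ to $r$ at $t_2$, and the applied current is at least $I(t)$ on $[t_1-t_0,t_2+t_0]$. Then $u$ initiates.

For (a), $u\le V+O(r)$ when the stimulus ends. The datum $V(|x|)\le\theta$ decays by (ii), and so does $u$ by (i).

For (b), note that for small $r$
\[
r(1+x)^2\psi\le r^{1/4}\psi+r^4,
\]
as one sees by splitting at $x=r^{-1/3}$. Together with $V(x+r)\le V-r\psi/C$, this gives $u_-\le V-K_1r^4/2$ at $\sigma=-r$. Under the constant current $\Irh$, the solution starting from rest increases and stays below $V$, so it converges uniformly to $V$. By continuous dependence on the current, $u\ge u_-$ at $t_1$ if $t_0$ is large and $\delta$ small. Hence $u\ge u_-$ at $t_2$ as well.

As $\delta\to0$, the profile $u_-$ at $\sigma=r$ tends uniformly to a function $\varphi$ with $\varphi(0)>\theta$ and $-\varphi'(0)=\Irh$. Here $\mu\asymp r^2$, and
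\begin{multline*}
\varphi''+f(\varphi)=\mu\big[k_0\psi+O\big(r(1+x)^2\psi\big)\big]\\
-K_1r^4\big[f'(V)+o(1)\big].
\end{multline*}
This is positive for small $r$, by the same inequality. So under the current $\Irh$ the solution starting from $\max(\varphi,0)$ increases. It is bounded by a supersolution $1+Ce^{-x/C}$, and therefore tends to a steady state with $S(0)>\theta$. This state has $S\ge1$, so the plateau condition in (i) is met, with a margin, in finite time. Enlarging $t_0$ and using continuous dependence again proves (b).

For a rectangular pulse take $I=\Irh+\delta$ and $d=0$, and write $\mu_0=\delta+b\sigma^2$. For either sign in (\ref{sigma}), $\dot\sigma$ is the sum of $k_0\mu_0$, an odd term of size $O(|\sigma|\mu_0)$, and $O(\mu_0^2)$. Thus $1/\dot\sigma$ is the sum of $1/(k_0\mu_0)$, an odd function of $\sigma$, and $O(1)$. Integrating over $[-r,r]$ and applying (a) and (b), we find
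\[
t_s^*=\frac{\pi}{k_0\sqrt{b\delta}}+O(1).
\]
As the threshold is monotone, this inverts to (\ref{duration}).

For a general waveform write $\Lambda=1+\lambda^2$, and introduce the slow time $s=\omega\lambda t$ and the potential $G(s)=(\Lambda g-1)/\lambda^2\le1$. Let $\E(G)$ be the infimum of the energy $\int(y'^2-Gy^2)\,\d s$ over $\|y\|_2=1$. By (\ref{Lambda}), $\E(G)=0$. Fix $\alpha\ne1$ close to $1$, put $\eta=|\alpha-1|/8$, and take $I_s=\Irh(1+\alpha\lambda^2)$. The applied current is then $\Irh(1+\lambda^2G_\alpha)$, where $G_\alpha=G+(\alpha-1)g$. We must show initiation for $\alpha>1$ and decay for $\alpha<1$, whenever $\lambda$ is below a bound that depends on $\alpha$ but not on $g$.

We first truncate $G$. Let $G_L=\max(G,-L)$ with $L$ large. For small $\lambda$, the set $J=\{G>-L\}$ is a bounded interval. Let $J'$ be $J$ shortened by $L^{-1/2}$ at each end. The normalized ground state $y>0$ of $G_L$ satisfies
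\[
\int\big[y'^2+(1-G_L)y^2\big]\d s=1+\E(G_L)\le1 .
\]
So $\|y'\|_2\le1$, and the integral of $y^2$ outside $J$ is at most $1/L$. It follows that $y^2\le2L^{-1/2}$ at the ends of $J$, and that $y\le3L^{-1/4}$ on $J\setminus J'$.

Subtract from $y$ tent functions of this height and of unit half-width, centred at the two ends of $J'$. Take the positive part and restrict it to $J'$. This lowers $y$, changes it by $O(L^{-1/4})$ in $L^2$, and raises $\|y'\|_2$ by at most $O(L^{-1/4})$. After normalization we obtain $\tilde y$, supported in $\overline{J'}$, whose energy for $G$ is at most $\E(G_L)+CL^{-1/4}$. That energy is nonnegative, while $\E(G_L)\le0$. So we can fix $L=L(\eta)$ such that $\E(G_L)\ge-\eta$ and the energy of $\tilde y$ is at most $\eta$.

We next smooth $G_L$. Its total variation is at most $2(L+1)$. Mollifying its running maximum and minimum gives functions with
\[
-L\le G^-\le G_L\le G^+\le1,\qquad \|G^+-G^-\|_1\le\eta/2,
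\]
and with derivatives bounded in terms of $\eta$ alone. A normalized function with $\|y'\|_2^2\le2$ has $y^2\le2$. Hence $\E(G^+)\ge-2\eta$, and the energy of $\tilde y$ for $G^-$ is at most $2\eta$.

For small $\lambda$ we have $g\ge1/2$ wherever $G\ge-L-1$. So if $\alpha<1$, then $G_\alpha\le\hat G\equiv G^+-4\eta$ everywhere. If $\alpha>1$, then $G_\alpha\ge\hat G\equiv G^-+4\eta$ on $J$. Apply the tests to $I=\Irh(1+\lambda^2\hat G)$, for which $\delta=(L+1)\Irh\lambda^2$ and $d=O(\lambda^3)$. With $\sigma=\lambda\sqrt{\Irh/b}\;z$, equation (\ref{sigma}) becomes $z'=z^2+\hat G+O(r(L+z^2))+O(\lambda)$. Choosing first $r$ and then $\lambda$ small, we obtain
\begin{equation}\label{z}
|z'-z^2-\hat G|\le\tfrac14\eta\,(1+z^2/L).
\end{equation}

Let $\alpha<1$, and let $y$ be the ground state of $G^+$. Then $z_0=-y'/y$ satisfies $z_0'\ge z_0^2+G^+-2\eta$ on the whole line. As $z_0$ does not blow up in either direction, $z_0^2\le L+2\eta$. By (\ref{z}), a solution that starts on $z_0$ stays between $-\sqrt{2L}$ and $z_0$. So $\sigma=O(\lambda)$, and (a) gives decay.

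Let $\alpha>1$, and start with $\sigma=-r$ at the left end of $J'$. The velocity at $\sigma=-r$ is positive, so $\sigma$ cannot leave downwards. Suppose it does not reach $r$ within $J'$. Multiplying (\ref{z}) by $\tilde y^2$ and integrating by parts gives
\begin{align*}
\int(G^-+3\eta)\,\tilde y^2&\le-\int\big[2\tilde y\tilde y'z+(1-\tfrac14\eta)z^2\tilde y^2\big]\\
&\le\frac{\int\tilde y'^2}{1-\eta/4}\le\int\tilde y'^2+\tfrac23\eta,
\end{align*}
since $\int\tilde y'^2\le2$. This contradicts the bound $2\eta$ on the energy. So $\sigma$ reaches $r$. The margins $J\setminus J'$ each last $L^{-1/2}/(\omega\lambda)>t_0$, and (b) gives initiation. This proves (\ref{wave}).

The opposite ends of both curves are governed by large values of $u$. Suppose that $f(u)\le A_0u-A_1u^3$ for $u\ge0$, with $A_0,A_1>0$. For ZFK one may take $A_0=1$ and $A_1=1/2$.

\emph{There is $l>0$ such that every stimulus confined to $x\le l$ and $0\le t\le l^2$ decays, whatever its amplitude.}

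The reason is that cubic absorption is critical in one dimension~\cite{BF,GV}. Away from the stimulus, the function $v=l\,e^{-A_0l^2t}u(lx,l^2t)$ obeys $v_t\le v_{xx}-A_1v^3$. Put $v_0=\sqrt{2/A_1}$. The supersolution $v_0/(|x|-1)$ gives $v\le v_0$ for $|x|\ge2$, and then $v\le v_0e^{t+2-|x|}$ there. Comparison with the kinetics gives $v\le(2A_1(t-1))^{-1/2}$ for $t>1$. Hence for $t\ge2$ we have $v\le Y$, where
\[
Y_t=Y_{xx}-A_1Y^3,\qquad Y(x,2)=v_0e^{4-|x|}.
\]
The function $Y$ depends neither on $l$ nor on the stimulus.

The mass $\int Y\,\d x$ tends to zero, a result of~\cite{GV} whose short proof we recall. The second moment of $Y$ is $O(t)$. If the mass stayed above a positive constant, half of it would lie in $|x|\le C\sqrt t$. H\"older's inequality would then make the rate of loss $A_1\int Y^3\d x$ at least $1/(Ct)$, which is not integrable.

The heat-kernel bound on $[t/2,t]$ now gives $\sup Y=o(t^{-1/2})$. So
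\[
\sup u(\cdot,1)\le e^{A_0}l^{-1}\sup Y(\cdot,l^{-2})\to0\quad\text{as }l\to0,
\]
and (i) applies. There is thus a minimal duration as well as a minimal extent. Since $A_1>0$ is arbitrary, this also settles the cubic case left open in~\cite{ADHR}.

We now collect the explicit answers for ZFK. Convexity gives $f'\le a$ on $[0,\theta]$, so Bramson's theorem~\cite{Bramson} applies:
\[
m(t)=2\sqrt a\,t-\frac{3}{2\sqrt a}\ln t+\mathrm{const}+o(1).
\]
Inverting (\ref{extent}), we obtain the strength-extent law
\begin{equation}\label{zfk}
u_s^*-\theta=(K+o(1))\,x_s^{-3/4}e^{-\sqrt a\,x_s/2},
\end{equation}
with a constant $K(\theta)>0$. The constants of the strength-duration law are $\Irh^2=\theta^3(2-\theta)/6$ and the elementary integral
\[
M=\int_0^\theta u\sqrt{\theta-\tfrac23(1+\theta)u+\tfrac12u^2}\;\d u .
\]
For small $\theta$ we have $\Irh\simeq\theta^{3/2}/\sqrt3$, $M\simeq\big(\frac35-\frac{2}{5\sqrt3}\big)\theta^{5/2}$ and $\omega\simeq0.639\,\theta$.

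For a rectangular pulse, (\ref{Lambda}) is the square-well problem, with $\omega t_s=(2/\lambda)\arctan(1/\lambda)$. For a long linear ramp, its Airy limit gives $\lambda^2\simeq2.338\,(\omega t_s)^{-2/3}$. For a long half-sine, its harmonic limit gives $\lambda^2\simeq\pi/(\sqrt2\,\omega t_s)$. So the exponent of approach to the rheobase depends on the waveform.

These laws can be compared with earlier ones. The explicit curves of~\cite{IB} tend to $9\theta/8$ and to $45\pi\theta^{3/2}/64$. The first limit should be $\theta$, and the second is $3.8$ times the true rheobase. The Lapicque-Blair form $\mathrm{const}/(1-e^{-t_s/\tau})$ fails at both ends for any choice of its constants: it converges exponentially, and it is finite for every $t_s>0$.

The slopes of $\sqrt a\,x_s^*$ against $\ln(1/\epsilon)$ fitted numerically in~\cite{ADF}, for $10^{-3}\le\epsilon\le10^{-1}$, lie between $1.53$ and $1.69$ and suggested a limit depending on $\theta$. By (\ref{ball}) the limit is always $2$. The second term accounts for a gap of this size: for $n=1$ the two leading terms have slope $1.67$ at $\epsilon=10^{-2}$.

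Finally, we give bounds valid for stimuli of every size in the small-$\theta$ model $f=u(u-\theta)$, for which the explicit curves of~\cite{IB} were derived. Here initiation means blow-up, and we use the test-function method of~\cite{Kaplan,BP}. Let $\phi>0$ decay exponentially together with $\phi'$ and $\phi''$, and let $\phi'(0)=0$ and $\int_0^\infty\phi\,\d x=1$. Put $Q=\int\phi u\,\d x$ and $D=\int\phi''^2/\phi\,\d x$. Then
\[
\dot Q=\phi(0)I_sg-\theta Q-\frac D4+\int\phi\Big(u+\frac{\phi''}{2\phi}\Big)^2\d x .
\]
Since $\int\phi''\d x=0$, Jensen's inequality gives
\begin{equation}\label{Q}
\dot Q\ge\phi(0)I_sg+Q^2-\theta Q-D/4 .
\end{equation}

Take first the unstable mode of the nucleus, $\phi=(2\sqrt\theta/\pi)\,\mathrm{sech}^3(x\sqrt\theta/2)$. Then $D=9\theta^2/16$, and $A=Q-9\theta/8$ obeys
\[
\dot A\ge\phi(0)I_sg+\tfrac54\theta A+A^2 .
\]
So $A>0$ at any time implies blow-up. Dropping $A^2$ and imposing equality reproduces the criterion of~\cite{IB} exactly. That criterion therefore never underestimates either threshold.

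Keeping $A^2$, we find that a rectangular pulse initiates if
\begin{equation}\label{all}
\Omega t_s>\arctan\frac{\theta}{2\Omega}+\arctan\frac{5\theta}{8\Omega},
\end{equation}
where $\Omega^2=2\sqrt\theta\,I_s/\pi-25\theta^2/64>0$. This curve lies between the true one and that of~\cite{IB}, strictly below the latter at every duration. Its rheobase $25\pi\theta^{3/2}/128$ is within $7\%$ of the exact value.

Take instead $\phi=\psi/\theta$. Then $D=\theta^2/3$, and (\ref{Q}) reads
\[
\dot Q\ge\tfrac13\theta^2(I_sg/\Irh-1)+(Q-\theta/2)^2 .
\]
If there is no blow-up, multiply by $y^2$, with $y$ of compact support, and integrate by parts. This gives $\frac13\theta^2\int(I_sg/\Irh-1)y^2\le\int\dot y^2$. So $I_s>\Irh\Lambda$ guarantees initiation for every waveform, provided $\omega\simeq0.639\,\theta$ in (\ref{Lambda}) is replaced with $\theta/\sqrt3$. Equivalently, in this model any pulse that (\ref{Lambda}) predicts to be critical is certain to initiate once it is stretched in time by $11\%$.

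To summarize, the thresholds of wide and long stimuli obey laws that can be derived with controlled error, for the full ZFK kinetics at any $\theta<1/2$ and for a broad class of bistable kinetics. A wide stimulus is governed by the lifetime of its profile in a monostable equation, and a long one by an eigenvalue problem containing two explicit constants. With cubic absorption, both critical curves have vertical asymptotes at positive extent and duration.

Some limitations remain. We have proved that $K$ in (\ref{zfk}) exists but have no closed form for it. The two-sided results are asymptotic, and at intermediate sizes our bounds are one-sided and restricted to quadratic kinetics. The proofs rely on the comparison principle, so multicomponent excitable systems, where the methods of~\cite{BISB,BB} still apply, will need other tools.

\end{document}
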